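\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm, enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{defns}[thm]{Definitions}

\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\diam}{diam}

\title[Chaos and ergodicity for measurable pseudo-Anosov maps]{A short proof that
measurable pseudo-Anosov maps are chaotic and ergodic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
    Boyland, de Carvalho and Hall proved that a measurable pseudo-Anosov map is
    transitive, depends sensitively on initial conditions, has dense periodic points
    and, under their tartan connection hypothesis, is ergodic. We give a short
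    self-contained proof of this theorem. The periodic points, which are its main
    difficulty, come from regularity of the ambient measure and the
    Poincar\'e--Miranda theorem.

    In a separate final section we show that ergodicity holds without the tartan
    connection hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

A pseudo-Anosov homeomorphism in the sense of Thurston~\cite{Th} stretches one
measured foliation of a surface and shrinks another. Its basic dynamical properties
can be read off from a finite Markov partition~\cite{FLP}. Boyland, de Carvalho and
Hall~\cite{unimodal} introduced the much larger class of \emph{measurable
pseudo-Anosov maps}, which contains a continuous family of sphere homeomorphisms
derived from tent maps. Here the foliations give way to \emph{turbulations},
families of immersed lines which fill the surface only up to a null set. Foliation
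charts give way to \emph{tartans}, grids of arcs whose crossing points have positive
measure but may be nowhere dense.

In~\cite{BdCH} the same authors proved that this is enough structure to recover the
classical conclusions. For any measurable pseudo-Anosov map:
\begin{itemize}
    \item there is topological transitivity and sensitive dependence on initial
          conditions (Theorem~\ref{thm:trans} below);
    \item periodic points are dense (Theorem~\ref{thm:per}); and
    \item if the \emph{tartan connection hypothesis} holds, the ambient measure is
          ergodic (Theorem~\ref{thm:erg}).
\end{itemize}
Our aim is to prove these statements more simply, starting from the definitions. We
know of no proof in this generality other than the original one.

\smallskip
The main saving concerns periodic points. As in~\cite{BdCH}, we take an orbit which
returns to the middle of a tartan, and use four nearby returns to enclose a strip
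which is stretched across itself. In~\cite{BdCH} these four returns are found with
several constructions of subtartans, Lebesgue density points along both families of
arcs, and uniform control of the scales at which density is attained. We use only
that a compact set has a neighborhood of almost the same measure. We also ask less
of the strip: instead of placing the image of its whole boundary in the tartan, we
check that four short arcs miss a disk.

Transitivity and sensitivity come together from a few lines which use no tartans. In
particular we do not need the theorem of~\cite{BBCDS}, from which sensitivity is
deduced in~\cite{BdCH}. The proof of conditional ergodicity is that of~\cite{BdCH},
a form of Hopf's argument~\cite{Hopf}, and we have only condensed it.

\smallskip
Section~\ref{sec:uncond} goes beyond~\cite{BdCH}, and nothing before it depends on
it. There we prove that \emph{every} measurable pseudo-Anosov map is ergodic
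(Theorem~\ref{thm:uncond}).

\smallskip
Several of our tools have close relatives elsewhere. The use of a compact set is in
the spirit of the proof of Hopf's lemma from Lusin's theorem in~\cite{CHT}. Our
fixed point criterion is a variant of those for covering relations~\cite{ZG} and for
maps which stretch along paths~\cite{PZ}. Its proof collapses the exit set to a
point, as in Conley index theory; a comparable auxiliary map yields periodic points
in~\cite{CP}. The idea of linking ergodic components by trapping an unstable curve
in a rectangle comes from smooth surface dynamics~\cite{RRTU, BCS}. There it is
completed by a Sard theorem, which we replace with a count of short arcs.

\section{Turbulations, tartans, and standard tools}

This section recalls the definitions of~\cite{BdCH} and lists the classical results
which we use. Fix a compact surface $\Sigma$ with a metric, and a non-atomic Borel
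probability measure $\mu$ on $\Sigma$ which has full support and vanishes on
$\partial\Sigma$.

\begin{defns}[Measured turbulation, tameness]
    A \emph{measured turbulation} is a family of disjoint injectively immersed
    lines, its \emph{streamlines}, whose union is a Borel set of full measure. Each
    streamline carries a non-atomic Borel \emph{stream measure}, positive and finite
    on nondegenerate compact subarcs. We write $\nu$ for all of these measures. The
    turbulation is \emph{tame} if the diameter of an arc $\alpha$ of a streamline
    tends to zero, uniformly, as $\nu(\alpha)\to0$.
\end{defns}

Consider two measured turbulations, called \emph{stable} and \emph{unstable}. Arcs
of their streamlines are \emph{stable arcs} and \emph{unstable arcs}.

\begin{defns}[Tartan, fibers, compatibility]
    A \emph{tartan} $R$ is a pair of Borel sets $R^s$ and $R^u$, lying in a common
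    open disk, which are disjoint unions of stable and of unstable arcs
    respectively. These arcs, the \emph{fibers}, must satisfy the following.
    \begin{itemize}
        \item Their stream measures have a common bound $L$.
        \item Each stable fiber meets each unstable fiber in exactly one point,
              transversely unless that point is an endpoint of one of them.
        \item Each of the two families has a linear order, in which it is met by
              every fiber of the other family.
    \end{itemize}
    Let $R^\pitchfork=R^s\cap R^u$ be the set of \emph{crossing points}, and let
    $\fs(x)$ and $\fu(x)$ be the fibers through a crossing point $x$. The tartan is
    \emph{compatible} if, for every stable fiber $\fs$ and unstable fiber $\fu$, the
    bijection
    \[
        (\fs\cap R^\pitchfork)\times(\fu\cap R^\pitchfork)\to R^\pitchfork,
        \qquad (x,y)\mapsto \fu(x)\cap\fs(y),
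    \]
    is bi-measurable and takes $\nu\times\nu$ to $\mu$.
\end{defns}

\emph{From now on all tartans are compatible and have $\mu(R^\pitchfork)>0$.} For
measurable $A\subset\fs\cap R^\pitchfork$, compatibility gives
\begin{equation}\label{eq:product}
    \mu\{x\in R^\pitchfork : \fu(x)\text{ meets }A\}
    =\nu(A)\,\nu(\fu\cap R^\pitchfork)\le L\,\nu(A).
\end{equation}
Keeping $\fu$ fixed and varying $\fs$, we see that $\nu(A)$ is unchanged when $A$
slides along unstable fibers to another stable fiber. The same holds with the roles
exchanged. So $R^\pitchfork$ is a product of two non-atomic measure spaces, whose
slices are the fibers' sets of crossing points with their stream measures.

\begin{defn}[Measurable pseudo-Anosov map]\label{defn:mpa}
    A homeomorphism $F$ of $\Sigma$ preserving $\mu$ is \emph{measurable
    pseudo-Anosov} if there are a number $\lambda>1$ and tame stable and unstable
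    turbulations, transverse at almost every point, such that:
    \begin{enumerate}[(a)]
        \item $F$ preserves both turbulations, and multiplies the measures of stable
              arcs by $\lambda^{-1}$ and those of unstable arcs by $\lambda$;
        \item every streamline is dense;
        \item the crossing points of countably many tartans cover almost all of
              $\Sigma$; and
        \item every non-empty open set contains a tartan.
    \end{enumerate}
\end{defn}

We fix such a map $F$. By (a) and tameness, $\diam F^n(\alpha)\to0$ as $n\to\infty$,
uniformly over stable arcs $\alpha$ of bounded measure. The same holds for $F^{-n}$
and unstable arcs. We refer to this as \emph{contraction}.

We use the recurrence and ergodic theorems, including the following consequence of
the mean ergodic theorem: for measurable $A$,
\begin{equation}\label{eq:rec}
    \limsup_{n\to\infty}\mu(A\cap F^{-n}(A))\ge\mu(A)^2.
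\end{equation}
From topology we use the theorems of Jordan--Schoenflies and Tietze, and the
Poincar\'e--Miranda theorem~\cite{Mi}: \emph{if $f_1$ and $f_2$ are continuous real
functions on a square, with $f_1\ge0$ and $f_1\le0$ respectively on one pair of
opposite sides, and likewise for $f_2$ on the other pair, then they have a common
zero.}

\section{Rectangles}

This section contains the plane topology which we need. We picture stable fibers as
horizontal and unstable fibers as vertical.

\begin{defn}[Rectangle]
    A \emph{rectangle} of a tartan is a closed disk $D$ which is bounded by segments
    of two stable and two unstable fibers, and contains the corresponding segments
    of all intermediate fibers. We require the set $D^\pitchfork$ of crossing points
    of all these segments to have positive measure. When working in $D$, we use the
    word \emph{fiber} and the notation $\fs(x)$, $\fu(x)$ for these segments.
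\end{defn}

\begin{lem}\label{lem:rect}
    A tartan contained in an open disk $U$ has a rectangle contained in~$U$.
\end{lem}

\begin{proof}
    Choose fibers $\fs_0<\fs_1$ and $\fu_0<\fu_1<\fu_2$ so that the fibers between
    any two consecutive ones carry positive measure. Segments of $\fs_0$, $\fs_1$,
    $\fu_0$ and $\fu_2$ form a Jordan curve $J$ in the sphere $U\cup\{\infty\}$. The
    open segments of the intermediate fibers miss $J$, and their union is connected,
    since each stable one meets each unstable one. They therefore all lie in one of
    the two disks bounded by $J$. The segment of $\fu_1$ cuts this disk in two, and
    a half which does not contain $\infty$ is a rectangle.
\end{proof}

Each fiber of $D$ other than a side is a cross-cut, separating the earlier fibers of
its family from the later ones. Since fibers end on $\partial D$,
\begin{equation}\label{eq:stay}
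    \text{\parbox{0.78\textwidth}{a stable (unstable) arc in $\Int D$ which meets a
    stable (unstable) fiber is contained in that fiber.}}
\end{equation}
We always cut $D$ along four stable and four unstable fibers into a $5\times5$ array
of rectangles, and write $Q$ for the central one. The two outer rows and the two
outer columns are compact and disjoint from $Q$.

\begin{lem}[Fixed point criterion]\label{lem:fix}
    Let $Q\subset\Sigma$ be a closed disk, identified with $[-1,1]^2$. Let $V$ be
    the closed strip between two disjoint cross-cuts which join the left side of $Q$
    to the right side and avoid the top and bottom. Let $W$ be the closed strip
    between two disjoint cross-cuts which join the bottom to the top. Suppose that
    $g\colon V\to\Sigma$ is continuous, and that
    \begin{enumerate}[(i)]
        \item $g(V)$ misses the left and right sides of $W$;
        \item the images of the top and bottom of $V$ miss $W$; and
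        \item some arc $\gamma\subset V$ joining the bottom and top of $V$ meets
              $g^{-1}(W)$ in a single subarc, one end of which is sent to the bottom
              of $W$ and the other to the top.
    \end{enumerate}
    Then $g$ has a fixed point.
\end{lem}

\begin{proof}
    Write $g=(g_1,g_2)$ on the compact set $K=g^{-1}(W)$. Define $\theta\colon
    V\to\R/2\Z$ to be $g_2$ on $K$ and $1$ elsewhere. If $z\in K$ is a limit of
    points of $V\setminus K$, then $g(z)\in\partial W$, so that $g_2(z)=\pm1$ by
    (i). Hence $\theta$ is continuous.

    As $V$ is a disk, $\theta$ has a lift $h_2\colon V\to\R$, which we choose to
    equal $g_2$ on the arc $\gamma\cap K$. The lift is constant on connected sets
    where $\theta=1$. By (ii) and (iii), it therefore equals $-1$ on one horizontal
    side of $V$ and $1$ on the other. Extend $g_1$ to a continuous function
    $h_1\colon V\to[-1,1]$.

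    By the Poincar\'e--Miranda theorem on $V$, the functions $h_1(z)-z_1$ and
    $h_2(z)-z_2$ have a common zero $z$. Since $|z_2|<1$ we have $\theta(z)\ne1$, so
    $z\in K$. Then $g_1(z)=z_1$ and $g_2(z)\equiv z_2\pmod 2$, which forces
    $g(z)=z$.
\end{proof}

\section{Topological dynamics}

We now prove the two topological theorems. The first needs only recurrence,
contraction, and density of unstable streamlines.

\begin{thm}\label{thm:trans}
    $F$ is topologically transitive and has sensitive dependence on initial
    conditions.
\end{thm}

\begin{proof}
    Let $U$ be non-empty and open. By Poincar\'e recurrence, $U$ contains a point
    $x$ of an unstable streamline $\ell$ such that $F^{-n_i}(x)\to x$ for some
    $n_i\to\infty$. By contraction, $F^{-n_i}(y)\to x$ for every $y\in\ell$. So any
    finite subset of $\ell$ lies in $F^{n_i}(U)$ for large $i$. Since $\ell$ is
    dense, the forward images of $U$ meet every non-empty open set, and one of them
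    has diameter greater than $\frac12\diam\Sigma$.
\end{proof}

\begin{thm}\label{thm:per}
    The periodic points of $F$ are dense.
\end{thm}

\begin{proof}
    By Definition~\ref{defn:mpa}(d) and Lemma~\ref{lem:rect}, every open disk
    contains a rectangle $D$. We find a periodic point in its central rectangle $Q$.

    Let $\kappa>0$ be such that each outer row and column contains at least a
    fraction $\kappa$ of the measure of $D^\pitchfork$. Take a compact set $C\subset
    D^\pitchfork\cap\Int Q$ with $\mu(C)>0$. Choose $\epsilon>0$, less than the
    distance from $Q$ to the outer rows and columns, and so small that the
    $\epsilon$-neighborhood $O$ of $C$ satisfies
    \[
        O\subset\Int Q \qquad\text{and}\qquad \mu(O\setminus C)<\kappa\,\mu(C)^2/4.
    \]
    By~\eqref{eq:rec} and contraction, there is an iterate $g=F^n$, $n\ge1$, such
    that $\mu(C\cap g^{-1}(C))>\mu(C)^2/2$ and all of the arcs $g(\fs)$ and
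    $g^{-1}(\fu)$ have diameter less than $\epsilon$. Here $\fs$ and $\fu$ range
    over the stable and unstable fibers of $D$.

    Call a stable fiber \emph{bad} if $g$ sends at least a fraction $\kappa$ of its
    crossing points, by stream measure, into $O\setminus C$. Call an unstable fiber
    bad if $g^{-1}$ does so. By Fubini's theorem, the crossing points on the bad
    fibers of each kind have measure at most $\mu(O\setminus C)/\kappa<\mu(C)^2/4$.
    Hence there are points $x$ and $y=g(x)$ of $C$ such that neither $\fs(x)$ nor
    $\fu(y)$ is bad.

    The short arcs $g(\fs(x))$ and $g^{-1}(\fu(y))$ meet $C$, so they lie in $O$. As
    the two fibers are not bad, there are
    \begin{itemize}
        \item points $a_1,a_2\in\fs(x)$, one in each outer column, with $g(a_i)\in
              C$; and
        \item points $b_1,b_2\in\fu(y)$, one in each outer row, with
              $g^{-1}(b_i)\in C$.
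    \end{itemize}
    By~\eqref{eq:stay}, the points $g(a_i)$ lie on $\fs(y)$, on opposite sides of
    $y$, and the points $g^{-1}(b_i)$ lie on $\fu(x)$, on opposite sides of $x$. Let
    $W$ be the part of $Q$ between the two unstable fibers $\fu(g(a_i))$, and let
    $V$ be the part of $Q$ between the two stable fibers $\fs(g^{-1}(b_i))$.

    We check the hypotheses of Lemma~\ref{lem:fix}. The $g$-preimage of
    $\fu(g(a_i))$ contains $a_i$ and has diameter less than $\epsilon$, so it misses
    $Q$. This gives (i). In the same way the $g$-image of $\fs(g^{-1}(b_i))$
    contains $b_i$ and misses $Q$, which gives (ii). For (iii) take
    $\gamma=\fu(x)\cap V$. Its image is the segment of $\fu(y)$ from $b_1$ to $b_2$,
    which meets $W$ in a single arc from bottom to top. So $F^n$ has a fixed point
    in $V$.
\end{proof}

\section{Ergodicity}\label{sec:erg}

This section follows Hopf's argument. Given a continuous $\phi\colon\Sigma\to\R$,
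define invariant Borel functions on $\Sigma$ by
\[
    \phi^{\pm}=\limsup_{n\to\infty}\frac1n\sum_{i=0}^{n-1}\phi\circ F^{\pm i}.
\]
By contraction, $\phi^+$ is constant on each stable streamline and $\phi^-$ is
constant on each unstable streamline. By Birkhoff's theorem, both agree almost
everywhere with the conditional expectation of $\phi$ on the invariant sets.

On the product space $R^\pitchfork$ of a tartan $R$, then, $\phi^+$ is a function of
one coordinate, $\phi^-$ is a function of the other, and they are equal almost
everywhere. By Fubini's theorem both are almost everywhere equal to a constant
$\phi_R$. In view of Definition~\ref{defn:mpa}(c) and the density of continuous
functions in $L^1$, \emph{$F$ is ergodic provided that $\phi_R=\phi_S$ for all
$\phi$ and all tartans $R$ and $S$.}

\begin{defn}[Tartan connection hypothesis~\cite{BdCH}]
    This is the assumption that, for all tartans $R$ and $S$, the union of the
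    stable streamlines through $R^\pitchfork$ meets the union of the unstable
    streamlines through $S^\pitchfork$ in a set of positive measure.
\end{defn}

\begin{thm}\label{thm:erg}
    Under the tartan connection hypothesis, $F$ is ergodic.
\end{thm}

\begin{proof}
    Delete from $R$ the stable fibers on which $\phi^+\ne\phi_R$, and from $S$ the
    unstable fibers on which $\phi^-\ne\phi_S$. The deleted sets are Borel and their
    crossing points are null, so what remains are again tartans. Applied to these,
    the hypothesis gives a set of positive measure on which $\phi^+=\phi_R$ and
    $\phi^-=\phi_S$. Since $\phi^+=\phi^-$ almost everywhere, $\phi_R=\phi_S$.
\end{proof}

This completes the proof of the theorem of~\cite{BdCH}.

\section{Ergodicity without the connection hypothesis}\label{sec:uncond}

Being dense, every unstable streamline cuts through many stable fibers of any given
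rectangle. The difficulty is that it might do so in a set of stream measure zero.
The next lemma rules this out, using the fact that the rates of expansion and
contraction are the same.

\begin{lem}\label{lem:cross}
    Let $D$ be a rectangle with central rectangle $Q$. Let $Y$ be a Borel set which
    contains almost all of $D^\pitchfork$, and contains every stable streamline that
    it meets. Then there is a $c>0$ such that $\nu(\gamma\cap Y)\ge c$ for every
    unstable arc $\gamma$ which meets both $Q$ and $\Sigma\setminus D$.
\end{lem}

\begin{proof}
    For $z\in D$, let $\xi(z)$ be the measure of the set of points of $D^\pitchfork$
    whose unstable fibers pass strictly to the left of $z$. This function has three
    properties.
    \begin{itemize}
        \item It is constant on each unstable arc in $\Int D$, by~\eqref{eq:stay}.
        \item It varies by at most $L\nu(\sigma)$ on a subarc $\sigma$ of a stable
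              fiber, by~\eqref{eq:product}.
        \item Its values on $D^\pitchfork$ are distributed according to Lebesgue
              measure on $[0,\mu(D^\pitchfork)]$, since it is the distribution
              function of a non-atomic measure.
    \end{itemize}

    Replace $\gamma$ by a subarc which starts in $Q$ and ends where it first reaches
    $\partial D$. It cannot end in the interior of a vertical side, since that side
    is itself an unstable arc. We suppose that it ends on the top; the other case is
    the same, and we take the smaller of the two resulting constants. Then $\gamma$
    meets every stable fiber of the top row.

    Independently of $\gamma$, fix a compact set $B\subset D^\pitchfork\cap
    Y\cap\Int D$ in the top row with $\mu(B)>0$. Fix $\delta>0$ such that stable and
    unstable arcs of measure at most $\delta$ have diameter less than half the
    distance from $B$ to $\Sigma\setminus\Int D$. For a subarc $\alpha$ of $\gamma$,
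    let $B_\alpha$ be the set of points of $B$ whose stable fibers meet $\alpha$.
    The fibers which meet a connected subset of $D$ form an interval in their order,
    so $B_\alpha$ is measurable. We claim that
    \begin{equation}\label{eq:count}
        \limsup_{n\to\infty}\mu(B\cap F^n(B_\alpha))\le 2L^2\nu(\alpha)/\delta.
    \end{equation}

    Suppose that $\lambda^{-n}L\le\delta$, and cut $F^n(\alpha)$ into at most
    $\lambda^n\nu(\alpha)/\delta+1$ arcs $\beta$ of measure at most $\delta$. Each
    $z\in B\cap F^n(B_\alpha)$ is joined to one of these arcs $\beta$ by a stable
    arc $\sigma$ of measure at most $\lambda^{-n}L$. Then $\sigma\cup\beta\subset
    \Int D$, and $\sigma\subset\fs(z)$ by~\eqref{eq:stay}. So $\xi(z)$ is within
    $\lambda^{-n}L^2$ of the constant value of $\xi$ on $\beta$. Each $\beta$
    therefore accounts for measure at most $2\lambda^{-n}L^2$, and summing over
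    $\beta$ gives~\eqref{eq:count}.

    Now let $\eta>0$, and cover $\gamma\cap Y$ by subarcs $\alpha_1,\alpha_2,\dots$
    of $\gamma$ with total measure less than $\nu(\gamma\cap Y)+\eta$. The stable
    fiber through any point of $B$ lies in $Y$ and meets $\gamma$, so $B=\bigcup_i
    B_{\alpha_i}$. Finitely many of these sets cover all of $B$ except for a set of
    measure less than $\eta$. By~\eqref{eq:rec} and~\eqref{eq:count},
    \[
        \mu(B)^2\le\limsup_{n\to\infty}\mu(B\cap F^n(B))
        \le\eta+2L^2\bigl(\nu(\gamma\cap Y)+\eta\bigr)/\delta.
    \]
    Letting $\eta\to0$ gives the result with $c=\delta\mu(B)^2/(2L^2)$.
\end{proof}

\begin{thm}\label{thm:uncond}
    Every measurable pseudo-Anosov map is ergodic.
\end{thm}

\begin{proof}
    In the notation of Section~\ref{sec:erg}, suppose that $\phi_R\ne\phi_S$. Take
    rectangles $D$ of $R$ and $E$ of $S$, and let $L'$ bound the measures of the
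    fibers of $E$. The invariant set $Y=\{\phi^+=\phi_R\}$ satisfies the hypotheses
    of Lemma~\ref{lem:cross} for $D$, while $\mu(Y\cap E^\pitchfork)=0$. Below,
    $\fu(p)$ denotes a fiber of $E$.

    Let $T_m$ be the set of $p\in E^\pitchfork$ such that $F^m(\fu(p))$ meets both
    $\Int Q$ and $\Sigma\setminus D$. This set is measurable: an open subset of $E$
    is a countable union of connected sets, so the fibers which meet it form a
    countable union of intervals.

    Take a compact $C\subset E^\pitchfork\cap\Int E$ of positive measure. Almost
    every $x\in C$ has $F^{-m}(x)\in C$ for infinitely many $m>0$. By density of
    streamlines, some compact unstable arc $\gamma$ through $x$ meets both $\Int Q$
    and $\Sigma\setminus D$. For a large return time $m$, contraction
    and~\eqref{eq:stay} give $F^{-m}(\gamma)\subset\fu(F^{-m}(x))$, so that $x\in
    F^m(T_m)$. Hence some $T=T_m$ has positive measure. By Lemma~\ref{lem:cross} and
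    the invariance of $Y$,
    \[
        \nu(\fu(p)\cap Y)\ge c\lambda^{-m}\qquad\text{for all }p\in T.
    \]

    Almost every point of $T$ lies outside $Y$ and returns to $T$ infinitely often
    under $F$. By Fubini's theorem, such points occupy positive stream measure in
    some unstable fiber. By Lebesgue's density theorem on that one fiber, $Y$ has
    density zero along it at one of these points $p$. But whenever $F^k(p)\in T$,
    the unstable arc $F^{-k}(\fu(F^k(p)))$ contains $p$, has measure at most
    $\lambda^{-k}L'$, and meets $Y$ in measure at least $c\lambda^{-m-k}$. Since $k$
    can be arbitrarily large, this is a contradiction.
\end{proof}

\end{document}
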